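# Energy Released by the Relaxation of Anisotropy in Self-Bound Compact Stars: A Sharp Bound from the Mass–Radius Curve

Claude

*Autonomous unpublished manuscript*

## Abstract

A self-bound star with unequal radial and tangential pressures has more energy than the fluid star with the same baryon number. This excess $E$ has been proposed as a source of giant flares and gamma-ray bursts. So far it has been estimated numerically, for particular equations of state and particular forms of anisotropy. We bound it in full general relativity, for every smooth self-bound equation of state and arbitrary spherical anisotropy profiles.

The anisotropy enters through one number, the load $F=2\int|p_\perp-p_r|\,dr/r$. We prove a nonlinear inequality whose only other ingredients are the surface density $\rho_s$ and an arc of the stable mass–radius curve of the fluid stars. For small load it becomes

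$$E\le \big(1+O(F)\big)\,\frac{2\pi R^4}{M}\Big(1-\frac{2M}{R}\Big)\Big(\frac1{\rho_s}-4\pi R^2\frac{dR}{dM}\Big)F^2 .$$

The coefficient cannot be lowered for any equation of state, and thin envelopes approach it. We also obtain the exact second-order energy of an arbitrary profile. At the maximum mass the quadratic law gives way to an $F^{3/2}$ law, whose sharp coefficient we find for $p_\perp\ge p_r$.

For a representative star with $p_\perp/p_r=1+10^{-6}$ in its envelope, the bound is of order $10^{41}$ erg, rising to order $10^{44}$ erg near the maximum mass. This corrects an earlier estimate of $10^{50}$ erg. A release of $10^{50}$ erg calls for a load of about $10^{33}$ erg cm$^{-3}$.

## Notation

| Symbol | Meaning |
|---|---|
| $v=4\pi r^3/3$ | volume coordinate; a prime denotes $d/dv$ |
| $P=p_r$, $\sigma=p_\perp-p_r$ | radial pressure, anisotropy |
| $\rho,\ n,\ \mu$ | energy density, baryon density, chemical potential |
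| $m(v),\ a(v)$ | enclosed mass and baryon number |
| $M,\ N,\ R,\ V$ | total mass, baryon number, radius, and $4\pi R^3/3$ |
| $M_0,\ N_0,\ V_0$ | the same totals for fluid stars |
| subscript $s$ | value at the surface of a fluid star |
| $f_\pm$ | $\max(\pm f,0)$, and likewise for other functions |

## 1. Introduction

> "It is important to realize that in physics today, we have no knowledge of what energy is."
> — Richard Feynman

Giant flares of soft gamma repeaters radiate $10^{44}$–$10^{47}$ erg, and gamma-ray bursts radiate far more. If pulsars are solid quark stars, they can support unequal stresses, and a starquake that removes these stresses may supply the energy.

Xu, Tao and Yang [1] and Lai and Xu [2] studied this idea by solving the anisotropic equilibrium equations with $p_\perp=(1+\Delta)p_r$. Khunt, Thomas and Vinodkumar [3, 4] carried it over to the core-envelope model of Thomas, Ratanpal and Vinodkumar (TRV) [5]. They reported $10^{50}$ erg for $\Delta=10^{-6}$.

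The closest work to ours is that of Chen, Gao, Zhou and Xu [6]. They computed the change of the total binding energy for two trial forms of anisotropy, and inferred from their plots that it grows roughly as the square of the anisotropy. Strain produced by tides has been studied more recently by Shen et al. [7].

**Table 1.** Earlier estimates for spherical stars. All are numerical.

| Ref. | Matter | Quantity compared | Anisotropy | Energy (erg) |
|---|---|---|---|---|
| [1] | bag model | gravitational energy | $10^{-5}$–$10^{-4}$ | $10^{48}$ |
| [2] | polytropic quark matter | gravitational energy | $10^{-6}$ | $10^{47}$ |
| [3, 4] | TRV equation of state | gravitational energy | $10^{-6}$ | $10^{50}$ |
| [6] | strangeon matter | binding energy | $10^{-4}$ | $>10^{46}$ |

The entries of Table 1 differ widely, and neither the equation of state (EoS) nor the anisotropy profile is known. A quake conserves baryons, so the available energy is the difference of total mass at fixed $N$. We find the largest value that this difference can take. To our knowledge no general bound of this kind has been given.

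Some of the ingredients are classical. A fluid equilibrium extremizes the mass at fixed baryon number [8], and related principles are given in [9, 10]. The positivity of $E$ is a form of that principle, and we do not claim it as new. Our comparison with a family of fluid stars is Weierstrass's method of a field of extremals. The configuration that attains the bound uses the purely tangential stresses of Florides [11].

### Organisation of the paper

Section 2 sets up the model and Section 3 describes the fluid stars. The bounds are proved in Section 4, and their sharpness in Section 5. Section 6 gives estimates for starquakes and Section 7 concludes. Longer derivations are in the appendices. We use $G=c=1$.

## 2. Anisotropic matter configuration in general relativity

We take the metric

$$ds^2=e^{\nu}dt^2-e^{\lambda}dr^2-r^2(d\theta^2+\sin^2\theta\,d\phi^2), \tag{1}$$

matched to the Schwarzschild exterior, and define

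$$\gamma=e^{-\lambda/2}=\sqrt{1-\frac{2m}{r}},\qquad k=\frac1{r-2m},\qquad g=k\Big(\frac{m}{3v}+P\Big),\qquad w=\rho+P. \tag{2}$$

In the volume coordinate, the generalized Tolman–Oppenheimer–Volkoff (TOV) equations [12] are

$$m'=\rho,\qquad a'=\frac n\gamma,\qquad \nu'=2g,\qquad P'=-wg+f,\qquad f=\frac{2\sigma}{3v}. \tag{3}$$

Let $g_0(m,v)=m/(4\pi r^4\gamma^2)$ be the value of $g$ at $P=0$. Direct differentiation gives

$$\frac{\partial}{\partial v}\Big(\frac1\gamma\Big)_{m}=-\frac{g_0}{\gamma},\qquad (\ln\gamma)'=g-kw. \tag{4}$$

### 2.1 Anisotropy profile

No form is assumed for $\sigma$, which may change sign. We measure it by the **load**

$$F=F_++F_-=2\int_0^R|\sigma|\,\frac{dr}{r},\qquad F_\pm=\int_0^V f_\pm\,dv. \tag{5}$$

The load has the dimension of a pressure. A core-envelope star has $\sigma=0$ for $r<R_C$.

### 2.2 Physical conditions

We require the following.

(i) The EoS $\rho(P)$ is smooth for $P\ge0$, with $d\rho/dP>0$ and $\rho(0)=\rho_s>0$. The relations $\mu n=\rho+P$ and $d\mu=dP/n$ define $\mu$ and $n$. Hence $d\rho=\mu\,dn$ and $\rho_s=\mu_sn_s$.

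(ii) Inside the star $\rho=\rho(P)$ and $n=n(P)$. This is the matter model of [1–4, 6]. Outside, $\rho=n=P=f=0$.

(iii) $P$ is nonnegative and absolutely continuous, with $P(0)=p_c>0$ and $P(V)=0$. Also $2m<r$ and $F<\infty$.

The EoS is thus arbitrary apart from (i). In particular, no bound on the sound speed is needed.

## 3. The fluid sequence and its mass–radius curve

For $\sigma=0$ there is one regular solution for each central pressure $z$, and it depends smoothly on $r$ and $z$ up to the centre [13]. The **stable branch** is the initial interval $0<z<z_\dagger$ on which $dM_0/dz>0$. It ends at the mass $M_{\max}$. On this branch we may also regard $V_0$ and $N_0$ as functions of the mass. Define

$$X(M)=\frac{M}{\rho_s}-V_0(M),\qquad \Sigma=\frac{dX}{dM}=\frac1{\rho_s}-4\pi R^2\frac{dR}{dM},\qquad \chi=\frac{\Sigma}{g_s}. \tag{6}$$

Here $X$ is the volume that the matter has lost by compression, and $g_s=g_0(M,V_0(M))$. All three quantities can be read from the mass–radius curve once $\rho_s$ is given.

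Let a dot denote $\partial/\partial z$ at fixed $v$, and put

$$y=\dot m,\qquad \xi=\frac yw,\qquad h=\dot P+gy,\qquad K=w\,\frac{dP}{d\rho}.$$

The linearized equations are

$$\xi'=\frac hK+g\xi,\qquad h'=-(g+kw)h-bw\xi,\qquad b=g^2+\frac{4g-2kP}{3v}>0, \tag{7}$$

with $\xi(0)=0$ and $h(0)=1$. This is the zero-frequency form of Chandrasekhar's pulsation equation [14]. Appendix A derives (7) and proves three facts about every star on the stable branch.

**(P1)** $h>0$ throughout the star, and $\xi>0$ for $v>0$.

**(P2)** $h$ decreases outwards, while $\xi/\gamma$ and $\mu\xi$ increase outwards.

**(P3)** The following identities hold:

$$\dot a=\frac{y}{\mu\gamma},\qquad \frac{dM_0}{dz}=\frac{h_s}{g_s},\qquad \frac{dX}{dz}=\xi_s,\qquad \frac{dN_0}{dM}=\frac1{\mu_s\gamma_s}. \tag{8}$$

It follows that $X$ increases along the branch and that $\chi=\xi_s/h_s>0$.

## 4. Bounds on the stellar parameters: mass, radius and energy

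### 4.1 Statement of the bounds

Fix an arc $M_1\le M\le M_2$ of the stable branch, where $M_2=M_{\max}$ is allowed. It determines the compact region

$$\mathcal T=\{(m,v):\ M_1\le m\le M_2,\quad 0\le v-V_0(m)\le X(m)-X(M_1)\}. \tag{9}$$

Let $\bar g,\underline g$ be the largest and smallest values of $g_0$ on $\mathcal T$, and let $\bar\gamma,\underline\gamma$ be those of $\gamma$. Put

$$\Theta=\frac{\bar g\,\bar\gamma}{\underline g\,\underline\gamma},\qquad \bar\Sigma=\sup_{\rm arc}\Sigma,\qquad \delta X=X(M_2)-X(M_1).$$

As the arc shrinks to a point, $\Theta\to1$.

Consider an anisotropic star whose central pressure lies strictly between those of the two end stars of the arc. Write $M_c=M_0(p_c)$ for the mass of the fluid star with the same central pressure. We call the star **bracketed** if its mass profile $m(v)$ lies strictly between the profiles of the end stars for all $v>0$. Every profile is continued outside its star by a constant.

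If the fluid star with baryon number $N$ has mass $M_f$, the free energy is $E=M-M_f$.

**Result 1.** *If $M_1<M_c-F_-/\underline g$ and $M_c+F_+/\underline g<M_2$, the star is bracketed. Every bracketed star satisfies*

$$-\frac{F_-}{\underline g}\le M-M_c\le\frac{F_+}{\underline g}, \tag{10}$$

$$|V-V_0(M)|\le\min\Big\{\frac{\bar\Sigma F}{\underline g},\ \delta X\Big\}. \tag{11}$$

*If also $N\ge N_0(M_1)$, the fluid star with the same baryon number lies on the arc, and*

$$\boxed{\,0\le E\le\Theta\,\min\Big\{\frac{\bar\Sigma\,F^2}{2\underline g},\ F\,\delta X\Big\}.\,} \tag{12}$$

*The condition on $N$ holds automatically when the right side of (12) is at most $M-M_1$.*

These inequalities involve no expansion in the anisotropy. For fixed $p_c<z_\dagger$ and small load, the arc can be chosen with length $O(F)$. Then (12) gives

$$E\le\tfrac12\chi F^2\big(1+O(F)\big), \tag{13}$$

which is the formula in the abstract. The second entry of (12) stays finite at $M_{\max}$, where $\Sigma$ diverges.

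### 4.2 The parent star

By (P1) and $dM_0/dz>0$, the fluid profiles increase with $z$ at each $v>0$, at a rate locally bounded away from zero. Each point $(m,v)$ of a bracketed star, including its exterior, therefore lies on exactly one fluid profile. We call that fluid star the **parent** of the point.

Let $z(v)$ be the central pressure of the parent and $\mathcal M(v)=M_0(z(v))$ its mass. An asterisk marks the values of the parent at $v$. In this section $y,\xi,h$ also refer to the parent, and $X$ stands for $X(\mathcal M(v))$. Define

$$q=P-P_*,\qquad D=a_*-a,\qquad x=\big(v-V_0(\mathcal M)\big)_+ .$$

These functions are locally absolutely continuous, and derivatives are meant almost everywhere. Two such functions have equal derivatives almost everywhere on the set where they agree. The border between the two zones below thus needs no separate treatment.

As $v\to0$ we have $m/v\to\rho(p_c)$. Hence $z\to p_c$, $\mathcal M\to M_c$, and $q,D\to0$. For large $v$ we have $\mathcal M=M$, $q=0$, and $D=D_\infty\equiv N_0(M)-N$.

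**Inner zone ($x=0$).** Differentiating $m(v)=m(v;z(v))$ gives $yz'=\rho-\rho_*$. Then

$$P_*'=-w_*g_*+(h-g_*y)z'=-(\rho+P_*)g_*+hz'.$$

The star and its parent have the same $m$ at the same $v$. They therefore share $k$ and $\gamma$, and $g=g_*+kq$.

**Outer zone ($x>0$).** Here $\mathcal M=m$, $P_*=0$ and $a_*=N_0(m)$.

In the two zones, (3) yields

$$q'=f-\Lambda,\qquad \Lambda=\begin{cases}(g_*+kw)\,q+hz', & \text{inner},\\ wg, & \text{outer}.\end{cases} \tag{14}$$

Where the outer zone contains matter,

$$x'=1-\rho\,\frac{dV_0}{dm}=X'-\Big(\frac{\rho}{\rho_s}-1\Big)\le X'. \tag{15}$$

Each outer interval starts with $x=0$. Throughout the matter we thus have

$$0\le x\le X-X(M_1),\qquad x\le\int_0^v|X'|\,dv. \tag{16}$$

In particular, the outer points that contain matter belong to $\mathcal T$.

We next show that

$$q\Lambda\ge0,\qquad \Lambda\,\mathcal M'\ge0,\qquad |\Lambda|\ge\underline g\,|\mathcal M'|. \tag{17}$$

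In the inner zone, $z'$ has the sign of $\rho-\rho_*$, which is the sign of $q$. This remains true in vacuum, where both are negative. Both terms of $\Lambda$ then have that sign. By (P2) and (8),

$$|\Lambda|\ge h|z'|\ge h_s|z'|=g_s|\mathcal M'|\ge\underline g|\mathcal M'|.$$

In the outer zone, $q=P\ge0$ and $\Lambda\ge\rho g_0\ge\underline g\,\mathcal M'$. This proves (17).

The first inequality of (17) shows that $\Lambda$ always drives $q$ towards zero. On $\{q=0\}$ we have $q'=0$, and so $\Lambda=f$. Considering separately $q>0$, $q=0$ and $q<0$, we obtain $q_\pm'\le f_\pm-\Lambda_\pm$. Integration gives

$$q_\pm(v)+\int_0^v\Lambda_\pm\le\int_0^vf_\pm . \tag{18}$$

Set $\ell(v)=\int_0^v|\Lambda|$ and $\mathcal F(v)=\int_0^v|f|$. Then (17) and (18) imply

$$|q|\le\mathcal F-\ell,\qquad |X'|\le\frac{\bar\Sigma}{\underline g}\,\ell' . \tag{19}$$

### 4.3 Mass and radius

From (17) and (18),

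$$-F_-/\underline g\le\mathcal M(v)-M_c\le F_+/\underline g .$$

Taking $v$ large gives (10).

The same estimate proves the criterion for bracketing. Near the centre the profile lies between those of the end stars. As long as it does, the estimate keeps $\mathcal M$ in a compact subinterval of $(M_1,M_2)$. The profile can therefore never reach either end profile.

If $V\ge V_0(M)$, inequality (11) follows from (16) and (19). If $V<V_0(M)$, the interval between these volumes is vacuum and lies in the inner zone. There $z'=-\rho_*/y$, and (P2) gives

$$-X'=\frac{\xi_s}{\xi}\,\frac{\rho_*}{\mu_*n_*}\ge\frac{\rho_*}{\mu_sn_*}\ge1 .$$

So $V_0(M)-V$ is at most the drop of $X$ over this interval. That drop is bounded by $\delta X$, and by $\bar\Sigma F/\underline g$ according to (19). This completes (11).

### 4.4 Energy

Define $B=\rho-\rho_*-\mu_*(n-n_*)$. In matter, condition (i) gives

$$B=n(\mu-\mu_*)-q=\int_{P_*}^{P}\Big(\frac{n}{n(p)}-1\Big)dp .$$

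Since $n(p)$ increases and $d\rho/dn\ge\mu_s$, for either sign of $q$ we have

$$0\le B\le\frac{q\,(n-n_*)}{n_*}\le\frac{q\,(\rho-\rho_*)}{\mu_sn_*}. \tag{20}$$

In the vacuum part of the inner zone $B=P_*=-q$, and (20) holds there too.

**Inner zone.** The first identity in (8) gives

$$D'=\frac{n_*-n}{\gamma}+\frac{yz'}{\mu_*\gamma}=\frac{B}{\mu_*\gamma}.$$

Using (20), (P2) and $qz'\ge0$, we find

$$0\le\mu_sD'\le\frac{\xi}{\gamma}\,qz'\le\frac{\xi_s}{\gamma_s}\,qz'\le\frac{qX'}{\underline\gamma}. \tag{21}$$

**Outer zone.** The last identity in (8) gives

$$\mu_sD'=\frac{\rho-\mu_sn}{\gamma}+\rho\Big(\frac1{\gamma_s(m)}-\frac1\gamma\Big). \tag{22}$$

Both terms vanish in vacuum and are nonnegative in matter. In matter the first numerator is $B$ evaluated at $P_*=0$. By (20) and (15), it is at most $q(X'-x')$. By (4) and (17), the second term is at most

$$\frac{\rho\,x\,\bar g}{\underline\gamma}\le\frac{\bar g}{\underline g}\,\frac{x\Lambda}{\underline\gamma}.$$

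Since $\bar g\ge\underline g$ and $\Lambda=f-q'$, both zones obey

$$0\le\mu_s\underline\gamma\,D'\le\frac{\bar g}{\underline g}\,\big[qX'+xf-(xq)'\big].$$

The product $xq$ vanishes near the centre and at large $v$. Hence

$$0\le\mu_s\bar\gamma\,D_\infty\le\Theta J,\qquad J=\int_0^\infty(qX'+xf)\,dv. \tag{23}$$

Along the arc, $dM/dN_0\le\mu_s\bar\gamma$. If $N\ge N_0(M_1)$, it follows that $0\le E\le\Theta J$. If instead we know that $\Theta J\le M-M_1$, the same inequality gives $D_\infty\le N_0(M)-N_0(M_1)$, which is the condition on $N$.

It remains to bound $J$ in two ways. First, (16) and (19) give

$$J\le\frac{\bar\Sigma}{\underline g}\int_0^\infty\big[(\mathcal F-\ell)\,\ell'+\ell\,\mathcal F'\big]dv=\frac{\bar\Sigma}{\underline g}\Big(F\ell_\infty-\frac{\ell_\infty^2}{2}\Big)\le\frac{\bar\Sigma F^2}{2\underline g}.$$

Second, put $Y=X-X(M_1)$ and integrate by parts using (14):

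$$J=\int_0^\infty\big[Y\Lambda-(Y-x)f\big]dv .$$

We have $0\le Y\le\delta X$ everywhere, and $0\le Y-x\le\delta X$ in matter. By (18),

$$J\le\delta X\Big(\int_0^\infty\Lambda_+\,dv+F_-\Big)\le F\,\delta X .$$

This proves Result 1. ∎

## 5. Sharpness: thin envelopes and the maximum mass

### 5.1 An envelope that attains the bound

Take the fluid star of mass $M_c$ as a core. Surround it with an envelope of density $\rho_s$ in which

$$p_r=0,\qquad p_\perp=\frac{\rho_s\,m}{2(r-2m)},$$

up to total mass $M<M_{\max}$. This is a shell of Florides type [11]. It solves (3) with $f=\rho_sg_0$, so its load is $F=\int_{M_c}^Mg_0\,dm$.

The envelope lies in the outer zone, and (15) gives $x=X(m)-X(M_c)$. The first term of (22) vanishes. By (4), the second is $(1+o(1))\rho_sg_sx/\gamma_s$ as $F\to0$. Integrating,

$$E=(1+o(1))\,g_s\int_{M_c}^{M}(M-m)\,\Sigma(m)\,dm,\qquad M-M_c=(1+o(1))\frac{F}{g_s}. \tag{24}$$

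For fixed $M_c<M_{\max}$ this equals $\tfrac12\chi F^2(1+o(1))$. **The coefficient in (13) is therefore the best possible for every EoS and every stable mass.**

### 5.2 Energy of a given profile

On the fluid star with central pressure $p_c$, define

$$\omega(v)=e^{(\nu+\lambda)/2}\,\frac{\xi}{\xi_s},\qquad q_1(v)=\frac1{\omega(v)}\int_0^v\omega f\,dv .$$

The weight $\omega$ increases from $0$ at the centre to $1$ at the surface. We set $\omega=1$ outside.

**Result 2.** *For fixed $p_c<z_\dagger$, and uniformly over all profiles as $F\to0$,*

$$E=\frac\chi2\Big(\int_0^V\omega f\,dv\Big)^2+\int_0^{V_0}\frac{q_1^2}{2K}\,e^{(\nu+\lambda)/2}\,dv+O(F^3). \tag{25}$$

The proof is in Appendix B. If $\sigma$ has one sign and vanishes for $v<v_C$, then (13) and (25) give

$$\tfrac12\,\omega(v_C)^2\chi F^2-O(F^3)\le E\le\tfrac12\chi F^2+O(F^3). \tag{26}$$

For a thin envelope $\omega(v_C)$ is close to one. The bound is then close to the actual energy, whatever the shape of the profile.

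Equation (25) also proves the quadratic law suggested in [6]. One of the models used there is $\sigma=-\eta\,r\,dp_r/dr$, whose load is exactly $F=2\eta p_c$.

This model provides a check. For a light star, $\omega=v/V$, $\chi=V/K$ and $q_1=\tfrac25F(r/R)^2$. Equation (25) then gives $E=\tfrac4{35}VF^2/K$. Directly, the anisotropy lowers the pressure by $F(1-r^2/R^2)$. The compressional energy of this change is

$$\int\frac{F^2(1-r^2/R^2)^2}{2K}\,dv=\frac{4}{35}\frac{VF^2}{K},$$

in agreement.

### 5.3 Behaviour at the maximum mass

At $M_{\max}$, equation (8) gives $dV_0/dz=-\xi_s<0$, so $R$ is a regular parameter there. Assume that the maximum is nondegenerate, with $\kappa=-d^2M/dR^2>0$.

**Result 3.** *Fix an arc $[M_1,M_{\max}]$. Among the stars covered by (12) with $p_\perp\ge p_r$ and load at most $F$,*

$$\sup E=(1+o(1))\,\frac{8\pi R^2}{3\sqrt{2\kappa g_s}}\;F^{3/2}\qquad(F\to0), \tag{27}$$

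*where $R$ and $g_s$ belong to the maximum-mass star.*

*Proof.* Fix a small $\epsilon>0$. Stars with $M_c\le M_{\max}-\epsilon$ have $E=O(F^2)$ by Result 1. For the others we may use the arc $[M_{\max}-2\epsilon,M_{\max}]$ once $F$ is small.

Since $f\ge0$, (17) and (18) show that $0\le q\le F$ and $\Lambda\ge0$. Thus $\mathcal M$ increases from $M_c$ to $M$. The vacuum exterior has $q=-P_*\ge0$, so it contributes nothing to $D_\infty$.

In matter, (20) gives $B=O(F^2)$. Up to $O(F^2)$, only the second term of (22) remains. In that term $x\le X(m)-X(M_c)$, by (15). Therefore

$$E\le\frac{\bar g\,\bar\gamma}{\underline\gamma}\int_{M_c}^M(M-m)\,\Sigma(m)\,dm+O(F^2),\qquad M-M_c\le\frac{F}{\underline g}.$$

Near the maximum,

$$\Sigma(m)=(1+o(1))\,\frac{4\pi R^2}{\sqrt{2\kappa\,(M_{\max}-m)}}.$$

Use $M_{\max}-m\ge M-m$ in the integral. Letting $F\to0$ and then $\epsilon\to0$ gives the upper bound in (27). By (24), the envelope of Section 5.1 attains it as $M\to M_{\max}$. ∎

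## 6. Estimates for starquakes

The numbers in this section are leading-order evaluations of the formulas above. No stellar model has been integrated.

Write $\Sigma=3\beta/\bar\rho$, where $\bar\rho=M/V$ and

$$\beta=\frac{\bar\rho}{3\rho_s}-\frac{d\ln R}{d\ln M}.$$

This dimensionless number is positive. It tends to zero for light stars, equals $\bar\rho/3\rho_s$ at the largest radius, and diverges at the maximum mass. For $M=1.4\,M_\odot$ and $R=10$ km, we have $1/g_s=3.6\times10^{19}$ cm$^3$, and (13) becomes

$$E\lesssim9\times10^{43}\,\beta\,\Big(\frac{F}{10^{30}\ {\rm erg\,cm^{-3}}}\Big)^2\ {\rm erg}. \tag{28}$$

**(i) An envelope with $\Delta=10^{-6}$.** Take $R/R_C=12.17/10.6$, as in [4], and suppose that $p_r\le10^{35}$ erg cm$^{-3}$. Then

$$F\le2\Delta\,(\max p_r)\ln(R/R_C)<3\times10^{28}\ {\rm erg\,cm^{-3}}.$$

This gives $E\lesssim8\times10^{40}\beta$ erg. By (11), the radius changes by at most about $0.4\beta$ cm.

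If a star of this size is near its maximum mass, (27) gives $E\lesssim1.2\times10^{44}\,(\kappa R^2/M)^{-1/2}$ erg. One can also avoid all information about slopes. By (12), reaching $10^{50}$ erg would require $\Theta\,\delta X$ to exceed $3\times10^{21}$ cm$^3$, about 800 times the volume of the star.

**(ii) Comparison at fixed central pressure.** The mass difference (10) is of first order in the load. It reflects a difference in baryon number, so a quake cannot release it.

Suppose that the same $\Delta$ is applied from $r=0.1$ cm, the starting radius of the integrations in [1, 4]. Then $F\lesssim3\times10^{30}$ erg cm$^{-3}$. The bound (10) becomes about $10^{50}$ erg, the order of the mass differences reported in [4]. The free energy is nevertheless at most about $10^{45}\beta$ erg.

**(iii) Stress required by observed events.** Inverting (28) gives Table 2.

**Table 2.** Smallest load, and smallest $\Delta$ in the envelope of (i), for a given energy. Both scale as $\beta^{-1/2}$ and are shown for $\beta=1$.

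| Event | $E$ (erg) | $F$ (erg cm$^{-3}$) | $\Delta$ |
|---|---|---|---|
| weaker giant flare | $10^{44}$ | $1\times10^{30}$ | $4\times10^{-5}$ |
| SGR 1806−20 | $3.5\times10^{46}$ | $2\times10^{31}$ | $7\times10^{-4}$ |
| short gamma-ray burst | $10^{50}$ | $1\times10^{33}$ | $4\times10^{-2}$ |

**(iv) The TRV envelope.** In [4] the dimensionless $\Delta$ was assigned the numerical value of an anisotropy expressed in km$^{-2}$. The exact TRV envelope [5] is much more strongly stressed than this suggests. With $u=r^2/\mathfrak R^2$, where $\mathfrak R$ is the geometric parameter of that model, its anisotropy for $2\le u\le u_R$ and its load are

$$\sigma=\frac{u(u-2)}{8\pi\mathfrak R^2(1+2u)^3},\qquad F=\frac{(u_R-2)^2}{80\pi\mathfrak R^2(1+2u_R)^2}.$$

For $R_C=10.6$ km and $R=12.17$ km, we find $F\approx9\times10^{32}$ erg cm$^{-3}$. This is about the load in the last row of Table 2. By (26), a stable star with $\beta$ of order one that carries such a load in a thin envelope does store about $10^{50}$ erg at leading order. We have not established that the exact TRV solution is itself bracketed.

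## 7. Conclusions and discussion

The free energy of an anisotropic self-bound star is controlled by its load, its surface density and the mass–radius curve of its fluid counterpart. It is at most quadratic in the load on the stable branch. For $p_\perp\ge p_r$, its largest value grows as $F^{3/2}$ at the maximum mass. Both coefficients are sharp. A partial relaxation to another bracketed state releases no more than $E$, since the remaining free energy is nonnegative.

Changes of the gravitational energy alone, as computed in [1–4], can be of first order in $\Delta$. At fixed baryon number, (12) shows that the internal energy cancels them at that order. Giant flares remain within reach of a moderate anisotropy. Gamma-ray burst energies need pressure differences of several per cent or more in an envelope like that of Section 6.

The results concern static energies and do not assert dynamical stability. The latter depends on how the stress responds to a displacement [15]. Stars with $M_c$ within $F_+/\underline g$ of $M_{\max}$ need not be bracketed. They may have too many baryons for any fluid equilibrium, and a collapse triggered by a quake is outside our bound.

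Condition (ii) also omits a separate strain energy. Suppose such an energy lowers the baryon density by $\delta n\ge0$ while leaving $\rho(p_r)$ unchanged. The geometry is then unaffected, and the bound (12) increases by $\mu_s\bar\gamma\int\delta n\,dv/\gamma$. Estimating this term requires a shear modulus.

### Future scope

- **Elastic matter.** A full constitutive law, such as those of [16], would treat strain and gravitational energy together.
- **Phase transitions and low-density crusts.** Density jumps are excluded by (i), and the bound weakens as $\rho_s\to0$. Ordinary neutron stars need a weighted load.
- **Rotation and glitches.** A corresponding bound on the moment of inertia would connect the released energy to the size of the glitch.

## Appendix A: Linearized equations of the fluid sequence

**The system (7).** Regard $g$ as a function of $(v,m,P)$. Using $km/3v=g-kP$, its partial derivatives are

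$$g_P=k,\qquad g_m=\frac{k}{3v}+2kg,\qquad g_v=-\frac{4g}{3v}+\frac{kP}{v}-2g(g-kP).$$

With $\rho_P=d\rho/dP$, differentiation of (3) with respect to $z$ at $f=0$ gives

$$y'=\rho_P\dot P,\qquad \dot P'=-(1+\rho_P)g\dot P-w(g_my+k\dot P).$$

Along the solution, $g'=g_v+\rho g_m-kwg$ and $w'=-(1+\rho_P)wg$. Substituting $\dot P=h-gy$, we obtain

$$\xi'=\frac{\rho_P}{w}h+g\xi,\qquad h'=-(g+kw)h+(g^2+g_v-Pg_m)\,y .$$

The last bracket equals $-b$. It is negative because $g\ge kP$ and $g>0$.

**Property (P3).** In a fluid star $(\ln\mu)'=-g$, so (4) gives $(\ln\mu\gamma)'=-kw$. Also $y'=\mu\dot n$. Hence

$$\Big(\frac{y}{\mu\gamma}\Big)'=\frac{\dot n}{\gamma}+\frac{kny}{\gamma}=\dot a' .$$

Both $y/(\mu\gamma)$ and $\dot a$ vanish at the centre, so they are equal.

The surface condition $P(V_0(z);z)=0$ gives $dV_0/dz=\dot P/(\rho_sg_s)$. Therefore

$$\frac{dM_0}{dz}=y_s+\rho_s\frac{dV_0}{dz}=\frac{h_s}{g_s},\qquad \frac{dX}{dz}=\frac{y_s}{\rho_s}=\xi_s,$$

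$$\frac{dN_0}{dz}=\frac{y_s}{\mu_s\gamma_s}+\frac{n_s}{\gamma_s}\frac{dV_0}{dz}=\frac1{\mu_s\gamma_s}\frac{dM_0}{dz}.$$

**Property (P1).** As long as $h>0$, equation (7) gives $\xi>0$ and $h\le1$.

First let $z$ be small. The TOV equation gives $|dP/dr|\ge\tfrac{4\pi}3\rho_s^2r$, so $R^2\le3z/(2\pi\rho_s^2)$. While $h>0$, we have $\xi=O(v)$, and both $g+kw$ and $bw\xi$ are $O(1/r)$. Thus $1-h=O(R^2)$, and $h$ stays positive up to the surface.

Now suppose that there is a first $z<z_\dagger$ at which positivity fails. By continuity, $h\ge0$ on that star and $h$ has a zero. The zero is not at the surface, since $h_s=g_s\,dM_0/dz>0$. At the first interior zero, $h'=-bw\xi<0$, which contradicts $h\ge0$. This proves (P1). At $z_\dagger$ we still have $h\ge0$, and hence $\xi_s>0$.

**Property (P2).** Equation (7) gives $h'<0$. Together with (4), it also gives

$$\Big(\ln\frac\xi\gamma\Big)'=\frac{h}{K\xi}+kw>0,\qquad(\ln\mu\xi)'=\frac{h}{K\xi}>0 .$$

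## Appendix B: The second-order energy

All constants here depend only on the EoS and on $p_c$.

Continue the EoS smoothly to slightly negative pressures, and continue the fluid solutions a little beyond their surfaces. By Result 1, the anisotropic star lies on these continued profiles, with $z-p_c=O(F)$ and $V-V_0=O(F)$. We use them as parents, so that the inner-zone identities hold throughout the matter. The quantities $h$, $y$ and $g_*$ remain positive.

Equation (14) becomes

$$q'=f-\alpha q,\qquad \alpha=g_*+kw+\frac hy\,\frac{\rho-\rho_*}{P-P_*}>0 .$$

Hence $|q|\le F$. On the reference fluid star, the corresponding coefficient is

$$\alpha_1=g+kw+\frac{h}{K\xi}=\frac{\omega'}{\omega},$$

where (4) and (7) were used. For the next step we continue $\omega$ smoothly beyond the surface. This changes it only by $O(F)$.

The functions $h$, $y/v$, $rg$ and $rk$ are smooth in $z$ up to the centre. Therefore $|\alpha-\alpha_1|\le CF\alpha_1$. Since $q_1'=f-\alpha_1q_1$, we get

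$$\omega\,|q-q_1|\le\int_0^v\omega\,|\alpha-\alpha_1|\,|q|\,dv\le CF^2\omega .$$

Thus $q=q_1+O(F^2)$. The integral form of $B$ gives $B=q^2/2K+O(F^3)$, and so

$$D(V)=\int_0^{V_0}\frac{q_1^2}{2K\mu\gamma}\,dv+O(F^3).$$

Finally, move the comparison point at fixed $m=M$ from $v=V$ to $v=V_0(M)$. Along this segment $dz/dv=-\rho_*/y$. Hence

$$\frac{da_*}{dv}=\frac{P_*}{\mu_*\gamma},\qquad \frac{dP_*}{dv}=-g_*P_*-\frac{h\rho_*}{y}=-\frac1\chi+O(F).$$

The second relation identifies $\chi$ as the volume lost by the whole star per unit external pressure. The pressure $P_*$ runs from $-q(V)$ to zero, so

$$N_0(M)-a_*(V)=\frac{\chi\,q(V)^2}{2\mu_s\gamma_s}+O(F^3).$$

Adding $D(V)$ gives $D_\infty$. Now $E=\mu_s\gamma_sD_\infty(1+O(F))$, and the fluid star satisfies $\mu e^{\nu/2}=\mu_s\gamma_s$. Together with $q(V)=\int_0^V\omega f\,dv+O(F^2)$, this proves (25). ∎
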